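\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\ii}{\mathbf i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Schramm's formula for $\SLE_\kappa(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the probability that a given interior point lies to the right of chordal $\SLE_\kappa(\rho)$, for $\kappa\in(0,4]$ and every $\rho>-2$. This extends the formulas known for $\rho=0$ (Schramm) and $\rho=2$ (Gamsa--Cardy, Lenells--Viklund). The answer is a series of Virasoro conformal blocks with explicit coefficients. It converges when $\kappa$ is Diophantine and, after grouping resonant terms, when $\kappa$ is rational. The remaining values of $\kappa$ follow by continuity. The case $\kappa=8/3$ gives the one-point function of every chordal conformal restriction measure. The proof is based on a shift equation in $\rho$, which comes from a Belavin--Polyakov--Zamolodchikov equation for the dual curve $\SLE_{16/\kappa}$.
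\end{abstract}
\maketitle

\section{Introduction}
The Schramm--Loewner evolution (SLE) describes the interfaces of critical planar models. One of the first exact results about it is Schramm's formula \cite{Sch01} for the probability that the curve passes on a given side of an interior point. The variant $\SLE_\kappa(\rho)$ was introduced in \cite{LSW03} to describe the boundaries of conformal restriction samples. It also gives the flow lines of the Gaussian free field \cite{MS16}. Schramm's argument does not extend to it. As soon as the curve starts, the force point separates from the tip, and his ordinary differential equation becomes a partial differential equation.

When $\rho=2(N-1)$ for an integer $N\ge1$, the curve is the outermost of $N$ commuting SLEs. For $N=2$ the passage probability was predicted by Gamsa and Cardy \cite{GC05}. Their prediction was proved for $\kappa=8/3$ by Beliaev and Johansson Viklund \cite{BJV13}, and for $\kappa\le4$ by Lenells and Viklund \cite{LV19}. For general $N$, Dub\'edat \cite{Dub15} derived a differential equation of order $N+1$. For general $\rho$, Najafi \cite{Naj12} considered the partial differential equation and treated one case perturbatively. Some related probabilities for $\kappa>4$ are harmonic functions and were found in \cite{Dub03,Kyt06}. To our knowledge, no formula was known for general $\rho$.

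In this paper we obtain the formula for all $\rho>-2$ and $\kappa\in(0,4]$. As a consequence we find the probability that a point belongs to a conformal restriction sample of any exponent, for example the filling of a Brownian excursion. Our method is summarized in Section~\ref{sub:overview}.

\subsection{Main results}
Fix $\kappa\in(0,4]$ and $\rho>-2$. Let $\eta$ be the $\SLE_\kappa(\rho)$ from $0$ to $\infty$ in the upper half-plane $\bbH$ with force point $0^-$. Its Loewner maps $g_t$ are driven by $W$, where
\[
dW_t=\sqrt\kappa\,dB_t+\frac{\rho\,dt}{W_t-V_t},\qquad dV_t=\frac{2\,dt}{V_t-W_t},\qquad V_t\le W_t,\qquad V_0=W_0=0 .
\]
Almost surely $\eta$ is a simple curve tending to $\infty$ that avoids $(0,\infty)$ and any fixed point of $\bbH$ \cite{LSW03,MS16}. A point is \emph{to the right} of $\eta$ if it lies in the component of $\bbH\setminus\eta$ adjacent to $(0,\infty)$. We use the parameters
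\[
\tau=\frac4\kappa\ge1,\qquad n=\frac\rho2+1>0,
\]
and our goal is to compute
\[
u_n(\theta)=\mathbb P[e^{\ii\theta}\text{ is to the right of }\eta],\qquad \theta\in(0,\pi).
\]

The formula involves the central charge and conformal weights
\[
c=13-6\tau-\frac6\tau,\qquad \Delta(n)=\frac{n(\tau(n+2)-2)}4,\qquad h_k=k(\tau(k+1)-1).
\]
Here $h_k$ is the Kac weight $h_{1,2k+1}$. Let $S$ be the Gram matrix of the vectors $L_{-\mu_1}L_{-\mu_2}\cdots|h\rangle$, indexed by partitions $\mu$, in the Virasoro Verma module with parameters $(c,h)$. Put $\pi_\mu(\Delta)=\prod_i\big(h+(\mu_i-1)\Delta+\sum_{j>i}\mu_j\big)$. The four-point conformal block \cite{BPZ84} with external weights $0,0,\Delta(n),\Delta(n)$ and internal weight $h$ is the formal series in $\theta$
\begin{equation}\label{eq:block}
(e^{\ii\theta}\sin\theta)^{h}\sum_{m\ge0}(1-e^{2\ii\theta})^m\sum_{|\mu|=|\mu'|=m}\pi_\mu(0)\,(S^{-1})_{\mu\mu'}\,\pi_{\mu'}(\Delta(n)).
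\end{equation}
Lemma~\ref{lem:formal} shows that this is $\theta^h$ times an even series and that, for irrational $\tau$, it has no pole at $h=h_k$. We denote its value there by $B_k(\theta;n)$. Let $K(\zeta)$ be the complete elliptic integral with parameter $\zeta$, and set
\[
\zeta=\sin^2(\theta/2),\qquad q=e^{-\pi K(1-\zeta)/K(\zeta)}\in(0,1).
\]
Since $8\sqrt q=\theta+O(\theta^3)$ is odd in $\theta$, we can write
\[
B_k(\theta;n)=(8\sqrt q)^{h_k}\sum_{m\ge0}b_{k,m}(n)\,q^m,\qquad b_{k,0}=1 .
\]
Each $b_{k,m}$ is polynomial in $n$ and rational in $\tau$.

We next define the coefficients. Write $[j]=\sin(\pi j\tau)/\sin(\pi\tau)$ and $[j]!=[1][2]\cdots[j]$. Let $T_0=1$ and, for $k\ge1$,
\[
T_k=\frac{[k]!\,[k+1]!}{[2k]!}\sum_{j=0}^{k-1}\frac{[k]!\,[k-1]!}{[j]!\,[j+1]!\,[k-j]!\,[k-j-1]!}.
\]
For $k\ge0$ set
\begin{equation}\label{eq:A}
A_k(n)=\Big(-\frac\tau{2\pi}\Big)^k\,\frac{2^{h_k}\,k!\,T_k}{\Gamma(1+k\tau)}\prod_{j=1}^k\frac{\Gamma(j\tau)^4\;\Gamma((n+1+j)\tau-1)}{\Gamma((k+j)\tau)\,\Gamma((k+j+1)\tau-1)\,\Gamma((n+1-j)\tau)}.
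\end{equation}
A real number $\tau$ is \emph{Diophantine} if $\inf_{j\ge1}j^\sigma\dist(j\tau,\Z)>0$ for some $\sigma$. Almost every number is Diophantine.

\begin{theorem}\label{thm:main}
Let $\kappa\in(0,4)$ be such that $\tau$ is Diophantine. For all $\rho>-2$ and $\theta\in(0,\pi)$,
\begin{equation}\label{eq:main}
u_n(\theta)=\sum_{k\ge0}A_k(n)B_k(\theta;n)=\sum_{k,m\ge0}A_k(n)\,b_{k,m}(n)\,(8\sqrt q)^{h_k}q^m ,
\end{equation}
and the double series converges absolutely.
\end{theorem}

At a rational value $\tau_0$, different terms of \eqref{eq:main} can have the same exponent, and individual terms can have poles. We therefore fix $n$ and $\theta$ and form the finite sums
\[
E_\lambda(\tau)=\sum_{k,m\,:\ h_k(\tau_0)+2m=\lambda}A_k(n)\,b_{k,m}(n)\,(8\sqrt q)^{h_k}q^m ,
\]
in which the summands are evaluated at $\tau$. Each $E_\lambda$ is meromorphic in $\tau$.

\begin{theorem}\label{thm:rat}
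Let $\kappa\in(0,4]$ be rational and $\tau_0=4/\kappa$. For all $\rho>-2$ and $\theta\in(0,\pi)$, every $E_\lambda$ is holomorphic at $\tau_0$, and
\[
u_n(\theta)=\sum_\lambda E_\lambda(\tau_0),
\]
where the series converges absolutely.
\end{theorem}

The only values of $\kappa\in(0,4]$ left out are Liouville numbers. For these we do not claim convergence of the series. Since $u_n(\theta)$ is continuous in $\kappa$ (Lemma~\ref{lem:cont}), it is still the limit of \eqref{eq:main} along Diophantine values.

Our last result concerns the chordal conformal restriction measures of \cite{LSW03}.

\begin{theorem}\label{thm:restr}
Let $\alpha>0$ and $n=(\sqrt{24\alpha+1}-1)/3$, and let $u_n$ be the series of Theorem~\ref{thm:rat} for $\tau_0=3/2$. A one-sided restriction sample of exponent $\alpha$, attached to $(-\infty,0]$, contains $e^{\ii\theta}$ with probability $1-u_n(\theta)$. For $\alpha\ge5/8$, a two-sided sample contains $e^{\ii\theta}$ with probability $1-u_n(\theta)-u_n(\pi-\theta)$.
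\end{theorem}

\begin{remark}
In Theorem~\ref{thm:restr} we have $c=0$, $\Delta(n)=\alpha$ and $h_k=k(3k+1)/2$. The Brownian excursion corresponds to $\alpha=1$. The coefficients of $\theta^2$, $\theta^4$ and $\theta^7$ in $1-u_n(\theta)$ are
\[
\frac{2\alpha}5,\qquad \frac{2\alpha(1-6\alpha)}{165},\qquad \frac{8\alpha(8\alpha-1)(8\alpha-5)\sqrt{24\alpha+1}}{606375\,\pi}.
\]
For $\alpha=5/8$ they agree with Schramm's $(1-\cos\theta)/2$. For $\alpha=2$ they agree with the formula of \cite{GC05}, which gives $\frac45\sin^2\theta+\frac{16}{525\pi}\theta^7+O(\theta^9)$.
\end{remark}

\subsection{Overview of the proof}\label{sub:overview}
The proof has four steps.
\begin{itemize}
\item[Step 1] For integer $n$ we write $u_n$ as a Coulomb gas integral and expand it in blocks. This produces the coefficients \eqref{eq:A}.
\item[Step 2] Using an $\SLE_{16/\kappa}$ started from a point $x<0$, we build a solution of a Belavin--Polyakov--Zamolodchikov (BPZ) equation. It tends to $u_n$ as $x\to0$ and to $u_{n+1/\tau}$ as $x\to-\infty$.
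\item[Step 3] A series of five-point blocks solves the same equation, and solutions are determined by their limit at $x=-\infty$. Hence \eqref{eq:main} passes from $n+1/\tau$ to $n$.
\item[Step 4] For irrational $\tau$ the values of $n$ reached in this way are dense, and we conclude by continuity.
\end{itemize}

Deriving exact formulas from degenerate insertions and incommensurate shifts is an idea of Teschner \cite{Tes95}. It was carried out rigorously for Liouville theory in \cite{KRV20}, and for boundary Liouville theory in \cite{ARSZ23}. Shift equations in $\rho$, obtained by composing flow lines, were used in \cite{AHS24} for boundary derivatives of $\SLE_\kappa(\rho)$. In those works the unknown is a constant. Here it is a function of $\theta$, which creates three difficulties.
\begin{itemize}
\item[(1)] The BPZ equation is parabolic, with initial time $\theta=\pi$, where we have no control of the series. We avoid this time by shifting $n$ downward and using unique continuation in the space variable.
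\item[(2)] Since $c\le1$, the blocks have small denominators. We control them in elliptic coordinates, which were used for the BPZ equation in \cite{FLNO09}.
\item[(3)] At rational $\kappa$ the poles of different blocks must cancel. We deduce this from the case of integer $n$ by Carlson's theorem.
\end{itemize}

\subsection{Outlook and perspective}
We expect \eqref{eq:main} to hold also for $\kappa\in(4,8)$ and $\rho>\kappa/2-4$, but we do not prove this. Two related problems that we leave open are the passage probability with force points on both sides, and the interior Green's function of $\SLE_\kappa(\rho)$, which was found for $\rho=2$ in \cite{LV19}.

\subsection{Outline of the paper}
Section~\ref{sec:blocks} constructs block solutions of the BPZ equation and bounds them. Section~\ref{sec:shift} proves the shift equation. Section~\ref{sec:proof} deduces the main theorems from it and from two lemmas, which are proved in Section~\ref{sec:lemmas}. The appendix recalls three classical integrals. Throughout, $C$ is a constant that may change from line to line.

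\section{Definition and convergence of the block solutions}\label{sec:blocks}

\subsection{The BPZ equation}
We study functions $G(z_1,z_2,a,x)$ that are invariant under translations and dilations and satisfy
\begin{equation}\label{eq:bpz0}
\tau\partial_x^2G-\frac{\tau n+1}{x-a}\,\partial_xG+\sum_{p\in\{a,z_1,z_2\}}\frac{\partial_pG}{p-x}=0 .
\end{equation}
Set $a=0$, $z_1=e^{\ii\theta}$, $z_2=e^{-\ii\theta}$ and $s=1/(1-x)$. Thus $x=-\infty$ corresponds to $s=0$, and $x=0$ to $s=1$. The equation becomes
\begin{equation}\label{eq:bpz}
\tau\big(1-4\zeta s(1-s)\big)\big[\partial_s(s(1-s)\partial_sG)+(n+1)\partial_sG\big]-(1-s)(1-2\zeta s)\partial_sG+2\zeta(1-\zeta)\partial_\zeta G=0 .
\end{equation}
The leading term $\theta^hf(s)$ of a formal solution satisfies $(L+h)f=0$, where
\[
L=\tau\big[\partial_s\,s(1-s)\,\partial_s+(n+1)\partial_s\big]-(1-s)\partial_s .
\]
On $\C[s]$ this operator is triangular, with eigenvalues $-h_k$ and eigenfunctions
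\begin{equation}\label{eq:fk}
f_k(s)={}_2F_1\big(-k,\,k+1-\tfrac1\tau;\,n+2-\tfrac1\tau;\,s\big),\qquad f_k(0)=1,\qquad f_k(1)=\prod_{j=1}^k\frac{(n+1-j)\tau}{(n+1+j)\tau-1}.
\end{equation}
The last equality is the Chu--Vandermonde identity.

\subsection{Conformal blocks as formal solutions}
The next lemma is a form of the operator product expansion of \cite{BPZ84}. We give the proof because our internal weights are degenerate.

\begin{lemma}\label{lem:formal}
Let $\tau>1$ be irrational and $n\in\R$. The series \eqref{eq:block} is $\theta^h$ times an even series, and it has no pole at $h=h_k$. Suppose that $(L+h_k)f=0$ and that $f$ is analytic at $0$. Then \eqref{eq:bpz} has a formal solution $\theta^{h_k}\sum_{m\ge0}\theta^{2m}D_mf$, where $D_0=1$ and each $D_m$ is a polynomial in $s$ and $s(1-s)\partial_s$. Its value at $s=0$ is $f(0)B_k(\theta;n+1/\tau)$. If $f$ is a polynomial, its value at $s=1$ is $f(1)B_k(\theta;n)$.
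\end{lemma}

\begin{proof}
\emph{The expansion vector.} For generic $h$ there is a unique formal vector in the Verma module,
\[
\Phi(z_1,z_2)=(z_1-z_2)^h\sum_{m\ge0}v_m(z_1,z_2),\qquad L_j\Phi=(z_1^{j+1}\partial_1+z_2^{j+1}\partial_2)\Phi\quad(j\ge-1),
\]
with $v_0=|h\rangle$ and with $v_m$ a level $m$ vector that is a homogeneous polynomial of degree $m$. This is the standard expansion of two fields of weight $0$. Explicitly, $\Phi(z_1,z_2)=e^{z_2L_{-1}}\Phi(z_1-z_2,0)$, and the scalar products of $v_m(1,0)$ with the basis vectors are the $\pi_\mu(0)$. By uniqueness each $v_m$ is symmetric in $z_1,z_2$.

Suppose that some $v_m$ has a pole at $h=h_k$, and take $m$ minimal. The leading Laurent coefficient of $v_m$ is killed by $\partial_1+\partial_2$ and by all $L_j$ with $j\ge1$. So it is $(z_1-z_2)^m$ times a singular vector. For irrational $\tau$, the only singular vectors of positive level at weight $h_k$ have level $2k+1$ \cite{IK11}. Hence $m$ is odd, which contradicts symmetry. From now on $h=h_k$.

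\emph{Descendants.} Put $\Delta_a=\Delta(n+1/\tau)$, $\Delta_x=\frac3{4\tau}-\frac12$ and $\delta=-\frac12(n+1/\tau)$, so that $\Delta_a+\Delta_x+\delta=\Delta(n)$. Define
\[
Z=(a-x)^\delta,\qquad s=\frac{y-a}{y-x},\qquad F=Z\,(y-a)^{-h}f(s),\qquad \cL_{-m}=\sum_{p\in\{a,x\}}\Big[\frac{(m-1)\Delta_p}{(p-y)^m}-\frac{\partial_p}{(p-y)^{m-1}}\Big].
\]
The $\cL_{-m}$, $m\ge1$, obey the same relations as the $L_{-m}$. So $L_{-\mu_1}L_{-\mu_2}\cdots|h\rangle\mapsto\cL_{-\mu_1}\cL_{-\mu_2}\cdots F$ defines a linear map $v\mapsto F_v$. Let $\cD=\tau\partial_x^2+(a-x)^{-1}\partial_a-\Delta_a(a-x)^{-2}$ and $X=x-y$. We claim that
\begin{equation}\label{eq:ward}
\cD F_v=\sum_{j\ge-1}X^{-j-2}F_{L_jv}.
\end{equation}
For $v=|h\rangle$ this is the equation $(L+h)f=0$. Direct computation gives $[\cD,\cL_{-1}]=0$ and
\[
\cD\cL_{-2}=(\cL_{-2}+2X^{-2})\cD+X^{-1}\cL_{-3}+2X^{-2}\cL_{-2}+\tfrac c2X^{-4}.
\]
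With the Virasoro relations, these identities carry \eqref{eq:ward} from $v$ to $L_{-1}v$ and $L_{-2}v$. The claim follows.

Let $\Psi=F_{\Phi(z_1-y,z_2-y)}$. By \eqref{eq:ward} and the equations for $\Phi$, we have $\cD\Psi=\sum_i(x-z_i)^{-1}\partial_i\Psi$. The equation with $j=-1$ also gives $\partial_y\Psi=0$. Since $\cD Z=0$, the ratio $\Psi/Z$ is a formal solution of \eqref{eq:bpz0}. It is invariant under translations and dilations. We divide it by $(2\ii)^h$ and set $y=1$, $a=0$, $z_{1,2}=e^{\pm\ii\theta}$. By the symmetry of the $v_m$, the result is $\theta^h$ times an even series.

\emph{Endpoint values.} On functions $(y-a)^{-l}\tilde f(s)$, the operator $Z^{-1}\cL_{-m}Z$ acts as
\[
(a-y)^{-m}\Big[l+(m-1)(\Delta_a+\Delta_xs^m)+\delta(s+\dots+s^{m-1})-s(1-s^m)\partial_s\Big].
\]
This gives the form of $D_m$. The bracket equals $l+(m-1)\Delta(n+1/\tau)$ at $s=0$ and $l+(m-1)\Delta(n)$ at $s=1$. So each endpoint value is given by the same construction with a single point $a$, of weight $\Delta(n+1/\tau)$ or $\Delta(n)$. That construction is again even and independent of $y$. For $y=z_2$ it is exactly \eqref{eq:block}.
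\end{proof}

We write $\psi_k(s,\theta)$ for the formal solution with $f=f_k$.

\subsection{Elliptic coordinates}
Define $\varphi\in[0,\pi]$ by $1-2s=\cn(2K\varphi/\pi)$, where all elliptic functions have parameter $\zeta$. We have $1-4\zeta s(1-s)=\dn^2$ and $\zeta(1-\zeta)\,dq/d\zeta=(\pi/2K)^2q$. So \eqref{eq:bpz} becomes
\[
\tau\partial_\varphi^2G+\beta\,\partial_\varphi G+2q\partial_qG=0,\qquad \beta=\frac{2K}\pi\Big[(\tau-1)\frac{\cn}{\sn\dn}+(2\tau(n+1)-1)\frac{\dn}{\sn}\Big]-2q\frac{\partial_qs}{\partial_\varphi s}.
\]
At $q=0$ the drift is $\beta_0=(\tau-1)\cot\varphi+(2\tau(n+1)-1)/\sin\varphi$, and $L=\tau\partial_\varphi^2+\beta_0\partial_\varphi$.

Consider the complex domain $\mathcal S=\{|q|e^{2|\Im\varphi|}<1\}$. There $\sn,\cn,\dn$ are holomorphic, $\dn\ne0$, and $\sn$ vanishes only for $\varphi\in\pi\Z$. At those points $\partial_qs=0$, and the residues of $\beta$ do not depend on $q$. Hence $\beta-\beta_0$ is holomorphic on $\mathcal S$. It is odd and $2\pi$-periodic, so it vanishes on $\pi\Z$. Let $\chi=\frac1{2\tau}\int_0^\varphi(\beta-\beta_0)$ and $G=e^{-\chi}g$. Then
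\begin{equation}\label{eq:schr}
(L+2q\partial_q+U)g=0,\qquad U=-\tau\chi''-\tau\chi'^2-\beta_0\chi'-2q\partial_q\chi .
\end{equation}
Both $\chi$ and $U$ are even, periodic and holomorphic on $\mathcal S$, and they vanish at $q=0$. In particular their Taylor coefficients in $q$ are polynomials in $\cos\varphi$.

Write $U=\sum_{l\ge1}q^lU_l$ and $\psi_k=(8\sqrt q)^{h_k}e^{-\chi}\sum_mq^mg_{k,m}(\varphi)$. The $g_{k,m}$ are polynomials in $\cos\varphi$, and
\begin{equation}\label{eq:rec}
g_{k,0}=f_k,\qquad (L+h_k+2m)\,g_{k,m}=-\sum_{l=1}^mU_l\,g_{k,m-l},\qquad g_{k,m}(0)=b_{k,m}(n+1/\tau).
\end{equation}
These are identities between rational functions of $(\tau,n)$, so they also hold for complex parameters.

\subsection{Convergence estimates}
Call $\tau\in\C$ \emph{$(\ell,\sigma)$-nonresonant} if $|\Im\tau|\le1/\ell$ and $\dist(j\tau,\Z)\ge\ell^{-\sigma}$ for all integers $1\le j\le\ell$. A Diophantine number has this property for some $\sigma$ and all $\ell\ge2$. For $R>1$ we use the submultiplicative norm $\|\sum_j a_j\cos j\varphi\|=\sum_j|a_j|R^j$.

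\begin{lemma}\label{lem:est}
Let $(\tau,n)$ range over a compact subset of $\{\Re\tau>\frac12,\ \Re(n+2-1/\tau)>0\}$, and let $n'$ range over a compact subset of $(0,\infty)$. There is $C_0\ge2$ with the following property. For all $r\in(0,1)$ and $\sigma>0$ there are $R>1$ and $C$ such that
\[
\|g_{k,m}\|\le r^{-m}e^{C\sqrt\ell\log\ell}\qquad\text{and}\qquad|8^{h_k}A_k(n')|\le e^{C\sqrt\ell\log\ell}
\]
whenever $\ell\ge C_0(k^2+m+1)$ and $\tau$ is $(\ell,\sigma)$-nonresonant.
\end{lemma}

\begin{proof}
Choose $R>1$ with $rR^2<1$. Then $\sum_lr^l\|U_l\|\le C$ by Cauchy's estimates on $\mathcal S$.

\emph{The resolvent.} We first show that, for $\xi\in\C$,
\begin{equation}\label{eq:res}
\|(L+\xi)^{-1}\|\le C/d(\xi),\qquad d(\xi)=\min_{j\ge0}|\xi-h_j| .
\end{equation}
We have $L\cos j\varphi=-h_j\cos j\varphi+\sum_{i<j}O(j)\cos i\varphi$. By back substitution, the coefficient of $\cos i\varphi$ in $(L+\xi)^{-1}\cos j\varphi$, for $i\le j$, has modulus at most
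\[
\frac1{|\xi-h_i|}\prod_{i<l\le j}\Big(1+\frac{Cl}{|\xi-h_l|}\Big).
\]
Let $j_*$ attain the minimum $d(\xi)$. For $l\ne j_*$ we have $|\xi-h_l|\ge\frac12|h_l-h_{j_*}|\ge C^{-1}|l-j_*|(l+j_*)$. So the product of the factors with $l\ne j_*$ is at most $C(j-i+1)^C$. The prefactor, multiplied by the factor $l=j_*$ if it occurs, is at most $C/d(\xi)$. Summing against $R^{i-j}$ gives \eqref{eq:res}.

\emph{The recursion.} By \eqref{eq:fk}, $\|f_k\|\le C^k$. By \eqref{eq:rec} and \eqref{eq:res},
\[
r^m\|g_{k,m}\|\le\frac C{d(h_k+2m)}\max_{i<m}r^i\|g_{k,i}\|,\qquad\text{so}\qquad r^m\|g_{k,m}\|\le C^k\prod_{i=1}^m\max\Big(1,\frac C{d(h_k+2i)}\Big).
\]
A factor exceeds $1$ only if $h_k+2i$ is within $C$ of some $h_j$. This forces $j=O(\sqrt\ell)$, and each $j$ accounts for $O(1)$ values of $i$. So there are $O(\sqrt\ell)$ such factors. If $|h_k+2i-h_j|<1$, then $j\ne k$ and, for $C_0$ large, $j(j+1)\le\ell$. Nonresonance therefore gives $d(h_k+2i)\ge\ell^{-\sigma}$. This proves the first bound.

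\emph{The coefficients.} Nonresonance gives $|T_k|\le\ell^{Ck}$. Stirling's formula gives
\[
\sum_{j\le k}\log\Gamma(j\tau+O(1))=\Lambda(k)+O(k\log\ell),\qquad\Lambda(k)=\tau k^2\big(\tfrac12\log(\tau k)-\tfrac34\big).
\]
Apply the reflection formula to $1/\Gamma((n'+1-j)\tau)$ for large $j$. The product in \eqref{eq:A} then has modulus at most $|e^{8\Lambda(k)-2\Lambda(2k)}|\,\ell^{Ck}=|16^{-\tau k^2}|\,\ell^{Ck}$. This cancels $8^{h_k}2^{h_k}$ up to a factor $\ell^{Ck}$, and $k\le\sqrt\ell$.
\end{proof}

Let $\tau>1$ be Diophantine and $n>0$. Apply the lemma with $n-1/\tau$ in place of $n$ and with $r>q$. It shows that the double series in \eqref{eq:main} converges absolutely, and locally uniformly in $(n,\theta)$. We denote its sum by $\hat u_n(\theta)$.

\section{The shift equation for $u_n$}\label{sec:shift}
In this section $\tau>1$ is Diophantine and $n>0$. We prove the following statement.

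\begin{theorem}[Shift equation]\label{thm:shift}
If $u_{n+1/\tau}=\hat u_{n+1/\tau}$, then $u_n=\hat u_n$.
\end{theorem}

\subsection{The BPZ equation for a deformation of $u_n$}
Put $\kappa'=16/\kappa=4\tau$ and $\rho'=\kappa'(1+n/2)-4$, so that $\rho'>\kappa'/2-2$. Let $\tilde\eta$ be an $\SLE_\kappa(\kappa/2-2;2n)$ from $0$ to $\infty$ with force points $0^-$ and $0^+$. It does not hit $(0,\infty)$. We use two known facts.
\begin{itemize}
\item[(a)] Consider $\SLE_{\kappa'}(\rho')$ from $0$ to $\infty$ with force point $0^+$. The image of the right boundary of its final hull under $z\mapsto1/\bar z$ has the law of the range of $\tilde\eta$ \cite[Section 5]{Zha08}.
\item[(b)] Given $\tilde\eta$, draw an $\SLE_\kappa(\rho)$ from $0$ to $\infty$ in the domain to its right, with force point on the left. The marginal law of this curve is $\SLE_\kappa(\rho+\kappa/2)$ with force point $0^-$. This is the rule for the conditional law of one flow line given another \cite[Proposition 7.4]{MS16}.
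\end{itemize}

For $x<0$, let $\eta'$ be an $\SLE_{\kappa'}(\rho')$ in $\bbH$ from $x$ to $0$ with force point $\infty$. It is bounded and does not hit $(0,\infty)$. Let $D$ be the component of $\bbH\setminus\eta'$ adjacent to $(0,\infty)$. Let $\phi:D\to\bbH$ be a conformal map taking $(0,\infty)$ onto itself, and define
\[
G(s,\theta)=\mathbb E\big[\mathbf 1_{e^{\ii\theta}\in D}\;u_n(\arg\phi(e^{\ii\theta}))\big],\qquad s=1/(1-x).
\]

\begin{proposition}\label{prop:bpz}
The function $G$ is a smooth solution of \eqref{eq:bpz} on $(0,1)\times(0,\pi)$. For each $\theta$, it tends to $u_n(\theta)$ as $s\to1$ and to $u_{n+1/\tau}(\theta)$ as $s\to0$.
\end{proposition}

\begin{proof}
By the coordinate change rule \cite{SW05}, $\eta'$ is an $\SLE_{\kappa'}$ aimed at $\infty$ with a force point at $0$ of weight $\kappa'-6-\rho'=-2(\tau n+1)$, stopped on reaching $0$. The generator of this process is twice the operator in \eqref{eq:bpz0}. By the Markov property, $G$ is a bounded martingale along the flow. In the coordinates $(s,\theta)$ the generator is a positive multiple of the operator in \eqref{eq:bpz}, which is locally uniformly parabolic with smooth coefficients. Hence $G$ is a smooth solution.

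As $x\to0$, the curve $\eta'$ shrinks to $0$ by scaling, so we can take $\phi$ converging to the identity. The function $u_n$ is continuous because $\eta$ avoids fixed points. This gives the limit at $s=1$.

For $x\to-\infty$, apply $z\mapsto1/\bar z$. The curve then runs from $1/x\to0$ to $\infty$ with force point $0$. Bessel processes depend continuously on their starting point, so the driving functions converge to those of the process in (a). Use the Markov property at a small time and the continuity of $G$ in the interior, and then let the time tend to $0$. This shows that $G$ converges to the same expectation for the process in (a). By (a) and (b), that expectation is $u_{n+1/\tau}(\theta)$.
\end{proof}

\subsection{Uniqueness from the endpoint $s=0$}
The next argument adapts Holmgren's classical one for the heat equation.

\begin{proposition}\label{prop:uniq}
Let $G$ solve \eqref{eq:bpz} on $(0,1)\times(0,\pi)$ and be bounded for $\theta$ in compact sets. If $G(s,\theta)\to0$ as $s\to0$ for every $\theta$, then $G=0$.
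\end{proposition}

\begin{proof}
We use \eqref{eq:schr} with $g=e^\chi G$ and $T=\frac12\log q$. Let $w=\exp(\tau^{-1}\int\beta_0\,d\varphi)$. Near $0$ we have $w\asymp\varphi^{2n+3-2/\tau}$, so $1/w$ is not integrable there. For a test function $f(T)$ put $y_f(\varphi)=\int gf\,dT$. Then
\[
\tau(wy_f')'=w\,y_{\mathcal P(\varphi)f},\qquad\mathcal P(\varphi)=\partial_T-U(\varphi,\cdot).
\]
The right side is bounded near $0$, so $wy_f'$ has a limit there. This limit is zero, since $y_f$ is bounded. Also $y_f(0+)=0$. Thus
\[
y_f(\varphi)=\frac1\tau\int_0^\varphi\int_0^{\varphi_1}\frac{w(\varphi_2)}{w(\varphi_1)}\,y_{\mathcal P(\varphi_2)f}(\varphi_2)\,d\varphi_2\,d\varphi_1 .
\]
Fix $\varphi<\pi$. The ratio of weights is bounded, so $j$ iterations give
\[
|y_f(\varphi)|\le\frac{C^{j+1}}{(2j)!}\sup_{\varphi_1,\dots,\varphi_j}\|\mathcal P(\varphi_1)\cdots\mathcal P(\varphi_j)f\|_\infty .
\]
On a compact interval containing the support of $f$, consider the Gevrey norms $|f|_r=\sum_ir^i(i!)^{-3/2}\|f^{(i)}\|_\infty$. They are submultiplicative, and $|U(\varphi,\cdot)|_1\le C$ by analyticity. Moreover $|f'|_{r}\le C(r'-r)^{-3/2}|f|_{r'}$ for $\frac12\le r<r'\le1$. Lowering $r$ from $1$ to $\frac12$ in $j$ equal steps bounds the supremum by $(Cj^{3/2})^j|f|_1$. Letting $j\to\infty$, we get $y_f=0$ whenever $|f|_1<\infty$. Such $f$ are dense among test functions, so $g=0$.
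\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
By Lemma~\ref{lem:est}, the series $\hat G=\sum_kA_k(n+1/\tau)\psi_k$ converges locally uniformly on a complex neighborhood of $\{\varphi\in[0,\pi],\ q\in(0,1)\}$. So it solves \eqref{eq:bpz} and is continuous up to $s=0$ and $s=1$. Comparing \eqref{eq:A} with \eqref{eq:fk}, we find
\[
A_k(n+1/\tau)\,f_k(1)=A_k(n).
\]
By Lemma~\ref{lem:formal}, $\hat G$ therefore equals $\hat u_{n+1/\tau}$ at $s=0$ and $\hat u_n$ at $s=1$. Let $G$ be as in Proposition~\ref{prop:bpz}. By hypothesis, Proposition~\ref{prop:uniq} applies to $G-\hat G$. Hence $G=\hat G$, and we let $s\to1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
We need two more facts. Their proofs are deferred to Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:int}
Let $n=N$ be a positive integer.
\begin{itemize}
\item[(i)] If $\tau>1$ is Diophantine, then $u_N=\hat u_N$.
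\item[(ii)] If $\tau_0\ge1$ is rational, then every $E_\lambda$ is holomorphic at $\tau_0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:cont}
The probability $u_n(\theta)$ is continuous in $(\kappa,\rho)\in(0,4]\times(-2,\infty)$.
\end{lemma}

\subsection{Diophantine $\kappa$}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:int}(i) and Theorem~\ref{thm:shift}, $u_n=\hat u_n$ for all positive $n$ of the form $N-j/\tau$ with integers $N\ge1$ and $j\ge0$. Since $\tau$ is irrational, these values are dense in $(0,\infty)$. Both sides are continuous in $n$, by Lemmas~\ref{lem:cont} and~\ref{lem:est}.
\end{proof}

\subsection{Rational $\kappa$}
\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Consider a Laurent coefficient of $E_\lambda$ at $\tau_0$ of negative order. The variable $n$ enters $E_\lambda$ only through polynomials and the ratios $\Gamma((n+1+j)\tau-1)/\Gamma((n+1-j)\tau)$. By Cauchy's formula in $\tau$ and Stirling's formula, the coefficient is holomorphic on $\Re n>0$ and has polynomial growth on $\Re n\ge1$. It vanishes at the positive integers by Lemma~\ref{lem:int}(ii). By Carlson's theorem it vanishes identically. So $E_\lambda$ is holomorphic at $\tau_0$.

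Now fix $n$, $\theta$ and $r\in(q,1)$. Let $Q$ be the denominator of $\tau_0$, so that $\lambda\in Q^{-1}\Z$. Take $\ell=C_1(\lambda+1)$ with $C_1$ large. On the circle $|\tau-\tau_0|=1/(2Q\ell)$ we have $\dist(j\tau,\Z)\ge1/(2Q\ell)$ for $1\le j\le\ell$. Lemma~\ref{lem:est}, with $n-1/\tau$ in place of $n$, gives on this circle
\begin{equation}\label{eq:dom}
|E_\lambda(\tau)|\le Ce^{C\sqrt\ell\log\ell}(q/r)^{\lambda/2}.
\end{equation}
In the punctured disc $j\tau\notin\Z$ for $1\le j\le\ell$, so $E_\lambda$ has no pole there by \eqref{eq:A} and \eqref{eq:rec}. The maximum principle extends \eqref{eq:dom} to the whole disc.

Let $\tau_i=\tau_0+\sqrt2/i$ for large integers $i$. These numbers are Diophantine, with $\dist(j\tau_i,\Z)\ge1/(4Q^2ij)$. If $\tau_i$ lies outside the disc, then $i\le3Q\ell$, so $\dist(j\tau_i,\Z)\ge1/(12Q^3\ell^2)$ for $j\le\ell$. In that case Lemma~\ref{lem:est} gives \eqref{eq:dom} at $\tau_i$ directly, since $h_k(\tau_i)\ge h_k(\tau_0)$. Thus \eqref{eq:dom} holds at $\tau_i$ uniformly in $i$ and $\lambda$, and its right side is summable.

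By Theorem~\ref{thm:main}, $\sum_\lambda E_\lambda(\tau_i)$ is the passage probability for $\kappa=4/\tau_i$. Let $i\to\infty$, using dominated convergence and Lemma~\ref{lem:cont}.
\end{proof}

\subsection{Conformal restriction}
\begin{proof}[Proof of Theorem~\ref{thm:restr}]
By \cite[Section 8]{LSW03}, the right boundary of a one-sided or two-sided restriction sample of exponent $\alpha$ is $\SLE_{8/3}(\rho)$, where $\alpha=(\rho+2)(3\rho+10)/32=n(3n+2)/8$. A point is outside a one-sided sample exactly when it is to the right of this curve. It is outside a two-sided sample exactly when it is to the right of the right boundary or to the left of the left boundary. These two events are disjoint, and the two-sided measure is symmetric under reflection.
\end{proof}

\section{Two lemmas on the passage probability}\label{sec:lemmas}
For $z=e^{\ii\theta}$ put $\Theta_t=\arg(g_t(z)-W_t)$ and $\omega_t=\arg(g_t(z)-V_t)$, so that $0<\omega_t\le\Theta_t<\pi$. These angles are $\pi$ times harmonic measures. Consider their limits at the end of the lifetime of $z$. As in \cite{Sch01}, $\Theta_t\to0$ if $z$ is to the right of $\eta$, and $\Theta_t\to\pi$ otherwise. In the second case $\omega_t$ has a limit in $(0,\pi)$, since the component of $z$ is bounded by an arc of $\eta$ and an interval of $(-\infty,0)$.

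\subsection{A Coulomb gas integral for integer $n$}
Fix an integer $N\ge1$. For $\Re\gamma_1,\Re\gamma_2>-1$ and $\Re\tau>0$, let
\[
I(\theta)=\int_{(\theta,2\pi-\theta)^N}\prod_{i<j}|e^{\ii\varphi_i}-e^{\ii\varphi_j}|^{2\tau}\prod_i|e^{\ii\varphi_i}-e^{\ii\theta}|^{\gamma_1}|e^{\ii\varphi_i}-e^{-\ii\theta}|^{\gamma_2}\,d\varphi .
\]

\begin{proposition}\label{prop:gas}
For $\tau>1$ and $(\gamma_1,\gamma_2)=(0,2\tau-2)$, we have $u_N(\theta)=I(\theta)/I(0)$.
\end{proposition}

\begin{proof}
We use the screening method of \cite{DF85}, which was applied to the case $N=2$ in \cite{LV19}. For $V\le W$ and $z\in\bbH\cup(W,\infty)$, let $Y(z;W,V)$ be a constant times
\[
(\bar z-W)^{1-\tau}(\bar z-V)^{(N-1)(1-\tau)}\int\prod_{i<j}(w_j-w_i)^{2\tau}\prod_i\frac{(w_i-\bar z)^{2\tau-2}\,dw_i}{(w_i-W)^{\tau}(w_i-V)^{\tau(N-1)}} .
\]
The $w_i$ are ordered along a simple path from $z$ to $\bar z$ that crosses $\R$ once, to the left of $V$. When $V=W=0$ and $z=e^{\ii\theta}$, take the path on the unit circle. All variable phases then cancel, and we choose the constant so that $Y=I(\theta)/I(0)$.

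Evaluate the integrand and prefactor along the Loewner flow and multiply by $\prod_ig_t'(w_i)$. The result is the local martingale of \cite{SW05} that adds to $\SLE_\kappa(2N-2)$ a force point of weight $\kappa-4$ at $\bar z$ and force points of weight $-4$ at the $w_i$. Hence $Y$ is annihilated by the generator, and $Y(g_t(z);W_t,V_t)$ is a local martingale.

\emph{Boundedness.} Take the path on the circle through $z$ centered at $V$. On it $|w-W|\ge|z-W|$, so
\begin{equation}\label{eq:Ybound}
|Y|\le C\big(|z-V|/|z-W|\big)^{\tau(N+1)-1}.
\end{equation}
This is bounded when $W-V\le3|z-W|$.

Otherwise normalize so that $W=0$, $|z|=1$ and $V=-R$ with $R\ge3$. Let the path follow the unit circle from $z$ to $-1$, make a loop around $V$, and follow the unit circle to $\bar z$. The loop consists of the segment $[-R/2,-1]$, traversed twice, and the circle $|w-V|=R/2$.

The part of the integral with all $w_i$ on the loop vanishes, as in \cite{Fel89}. Indeed, it is analytic in the base point of the loop, so it suffices to treat a small circle $w=V+re^{\ii\varphi}$. There it is a multiple of
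\[
\int_{[0,2\pi]^N}\prod_{i<j}|e^{\ii\varphi_i}-e^{\ii\varphi_j}|^{2\tau}\prod_ie^{\ii\varphi_i}f(re^{\ii\varphi_i})\,d\varphi
\]
with $f$ holomorphic near $0$. This is zero by rotation invariance.

In the remaining part at least one variable has modulus $1$. List the moduli as $1=m_1\le\dots\le m_N$. The integrand is at most $CR^{-\tau N(N-1)}\prod_jm_j^{2\tau(j-1)+\tau-2}$. Therefore
\[
|Y|\le CR^{(N-1)(1-\tau)-\tau N(N-1)}\prod_{j=2}^NR^{2\tau(j-1)+\tau-1}=C .
\]

\emph{Boundary value.} For real $z$, $Y$ is a bounded function of $X=(z-W)/(W-V)\in(0,\infty)$. The generator gives a first order linear equation for $dY/dX$, whose nonzero solutions are of order $X^{-\tau}$ at $0$. Since $\tau>1$, $Y$ is constant. Letting $V\to W$ shows that it equals $1$.

It follows that $Y\to1$ as $\vartheta=\arg(z-W)\to0$, uniformly in $V$. For $W-V\le3|z-W|$ this holds by continuity and compactness. For $R\ge3$, compare $z$ with the real point $1$. The paths differ by arcs of length $\vartheta$, and the ratio of the prefactors is $1+O(\vartheta)$. The factors $(w-\bar z)^{2\tau-2}$ differ by $O(\vartheta^{\min(1,2\tau-2)}|w|^{2\tau-2})$. The previous estimate then shows that the difference tends to $0$ uniformly in $R$.

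\emph{Conclusion.} The bounded martingale $Y(g_t(z);W_t,V_t)$ tends to $1$ if $z$ is to the right of $\eta$. Otherwise $|g_t(z)-V_t|/|g_t(z)-W_t|=\sin\Theta_t/\sin\omega_t\to0$, and the martingale tends to $0$ by \eqref{eq:Ybound}.
\end{proof}

\subsection{Block expansion for integer $n$: proof of Lemma~\ref{lem:int}}
We follow the approach of Forrester and Rains \cite{FR12} to Selberg-type integrals. We derive a Fuchsian system for general $(\gamma_1,\gamma_2,\tau)$ and compute each connection coefficient in a range where it is dominant.

\medskip\noindent\textbf{The Fuchsian system.}
Put $\gamma=\gamma_1+\gamma_2$ and $\gamma_0=-1-\tau(N-1)-\gamma/2$. With the same ordered path as above, and $z_0=a$, define the polynomial
\[
J(x)=\int\prod_i(x-w_i)\;\Omega\,dw,\qquad\Omega=\prod_{i<j}(w_j-w_i)^{2\tau}\prod_i\prod_{l=0}^2(w_i-z_l)^{\gamma_l}.
\]
For $a=0$ and $z_{1,2}=e^{\pm\ii\theta}$, we normalize $J$ by a constant so that its coefficient of $x^N$ is $e^{\ii\theta N(\gamma_1-\gamma_2)/2}I(\theta)$. Integrating $\sum_i\partial_{w_i}\big[\Omega\prod_{j\ne i}(x-w_j)\big]$ gives
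\begin{equation}\label{eq:J}
\tau J''+\sum_{l=0}^2\frac{\gamma_lJ'-\partial_{z_l}J}{x-z_l}=0 .
\end{equation}
Boundary terms vanish for large exponents, and the general case follows by analytic continuation. Now $J$ is translation invariant and homogeneous of degree $d=N(2+\gamma_0+\gamma)+\tau N(N-1)$. So \eqref{eq:J} is equivalent to
\begin{align*}
\sin\theta\,\partial_\theta J={}&(x^2-2x\cos\theta+1)\big(\tau xJ''+(\gamma_0+1)J'\big)\\
&+x\big(\gamma_1(x-e^{-\ii\theta})+\gamma_2(x-e^{\ii\theta})\big)J'-(x-\cos\theta)(d\,J-xJ').
\end{align*}
This is a Fuchsian system on polynomials of degree at most $N$. At $\theta=0$ its right side maps $(x-1)^j$ to
\[
e_j(x-1)^j+(j-N)(\tau j+1+\gamma/2)(x-1)^{j+1},\qquad e_j=j(\gamma+1)+\tau j(j-1).
\]
Suppose that no two of the $e_j$ differ by an integer. These parameters form a connected open set. On it there is a Frobenius basis $J_0,\dots,J_N$, where $J_k$ has leading term $\theta^{e_k}$ times a monic polynomial of degree $N$. We have $J=\sum_ka_kJ_k$ with $a_k$ holomorphic in the parameters.

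\medskip\noindent\textbf{The coefficients.}
Take real parameters with $\gamma+1+2\tau(k-1)<0<\gamma+1+2\tau k$. Then $e_k$ is the smallest exponent, so $a_k=\lim_{\theta\to0}\theta^{-e_k}I(\theta)$. Order the variables by their distance to the gap $(-\theta,\theta)$. Rescale the $k$ nearest ones so that the gap becomes $(0,1)$. The $j$-th variable, at distance $m\gg\theta$, carries weight $O(m^{\gamma+2\tau(j-1)})$. This is integrable at $\infty$ for $j\le k$ and at $0$ for $j>k$. Dominated convergence gives
\[
a_k=\binom Nk2^{e_k}M_{N-k}(\gamma+2k\tau)\,\Sigma_k,\qquad\Sigma_k=\int_{(\R\setminus[0,1])^k}\prod_{i<j}|w_i-w_j|^{2\tau}\prod_i|w_i-1|^{\gamma_1}|w_i|^{\gamma_2}\,dw,
\]
with $M$ as in \eqref{eq:morris}. Substituting $t=1-1/w$ and using \eqref{eq:DF}, we get
\[
\Sigma_k=S_k\big(\gamma_1,-\gamma-2-2\tau(k-1)\big)\sum_{j=0}^k\prod_{i=1}^j\frac{[k-i+1]}{[i]}\,\frac{\sin\pi(\gamma_1+1+(k-i)\tau)}{\sin\pi(\gamma_2+1+(i-1)\tau)} .
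\]
These formulas for $a_k$ extend by analytic continuation.

From now on let $(\gamma_1,\gamma_2)=(0,2\tau-2)$ with $\tau>1$ irrational. Then $e_k=h_k$, and no two exponents differ by an integer. By \eqref{eq:selberg}, \eqref{eq:morris} and the reflection formula,
\begin{align*}
\Sigma_k&=\frac{(-\tau)^k(k!)^2\,T_k}{\Gamma(\tau)^k\,\Gamma(1+k\tau)}\prod_{j=1}^k\frac{\Gamma(j\tau)^2\,\Gamma((j+1)\tau-1)}{\Gamma((k+j)\tau)},\\
\binom Nk\frac{M_{N-k}(\gamma+2k\tau)}{M_N(\gamma)}&=\frac{\Gamma(\tau)^k}{(2\pi)^k\,k!\,\prod_{i=2}^{2k+1}\Gamma(i\tau-1)}\prod_{j=1}^k\frac{\Gamma(j\tau)^2\,\Gamma((N+1+j)\tau-1)}{\Gamma((N+1-j)\tau)}.
\end{align*}
Since $I(0)=M_N(\gamma)$, we obtain $a_k/I(0)=A_k(N)$. Note also that $A_k(N)=0$ for $k>N$.

\medskip\noindent\textbf{Identification of the blocks.}
Let $n^*=1/\tau-2-N$. Substitution in \eqref{eq:J} shows that
\[
G_k=(x-a)^{n^*+1}(x-z_2)^{1-1/\tau}(z_2-a)^{N(1-\tau)}J_k
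\]
solves \eqref{eq:bpz0} with parameter $n^*$. In the coordinates $(s,\theta)$ it has the form
\[
G_k=\theta^{h_k}(1-s)^{n^*+1}\sum_{m\ge0}(\ii\theta)^mp_m(s),
\]
where the $p_m$ are real polynomials and $p_0(0)=1$. Its real part is the even part of the series, and it also solves \eqref{eq:bpz}.

On $(1-s)^{n^*+1}\C[s]$ the operator $L$ is triangular with eigenvalues $-h_{N-j}$, $j\ge0$. For $i\in\Z$, the difference $h_i-h_k=(i-k)(\tau(i+k+1)-1)$ is an integer only if it equals $0$ or $2k+1$. It is never a positive even integer. So an even formal solution with coefficients in this space is determined by its leading term. Hence $\Re G_k$ is the solution of Lemma~\ref{lem:formal}. Since $\Delta(n^*+1/\tau)=\Delta(N)$, we get $\Re G_k(0,\theta)=B_k(\theta;N)$.

By Proposition~\ref{prop:gas}, $u_N(\theta)=\sum_kA_k(N)G_k(0,\theta)$. Taking real parts gives $u_N=\sum_{k\le N}A_k(N)B_k(\cdot\,;N)$ for small $\theta$. For Diophantine $\tau$ both sides are analytic on $(0,\pi)$. This proves (i).

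\medskip\noindent\textbf{Cancellation of poles.}
Let $\tau$ be complex and close to $\tau_0$. Multiply $J$ by $e^{\ii\theta N(\tau-1)}/I(0)$ and use the variable $p=\sqrt q$. The system takes the form $p\,\partial_pJ=\sum_{l\ge0}p^l\mathcal N_lJ$, where $\mathcal N_0$ has eigenvalues $h_0,\dots,h_N$. For small $p_0$, the Mellin transform $\tilde J(\xi)=\int_0^{p_0}p^{-\xi-1}J\,dp$ satisfies
\[
(\xi-\mathcal N_0)\tilde J(\xi)=-p_0^{-\xi}J(p_0)+\sum_{l\ge1}\mathcal N_l\,\tilde J(\xi-l),\qquad\Re\xi<0 .
\]
So it continues holomorphically in $(\xi,\tau)$ away from the points $\xi=h_k(\tau)+m$, with $k\le N$ and $m\ge0$. These points are close to $Q^{-1}\Z$, where $Q$ is the denominator of $\tau_0$. For irrational $\tau>1$, the expansion just proved shows that $E_\lambda(\tau)$ is the coefficient of $x^N$ in
\[
-\frac1{2\pi\ii}\oint_{|\xi-\lambda|=1/(2Q)}p^{\xi}\,\tilde J(\xi)\,d\xi .
\]
This integral is holomorphic at $\tau_0$, which proves (ii). \qed

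\subsection{Continuity in the parameters: proof of Lemma~\ref{lem:cont}}
Use the time $dv=\sin^2\Theta_t\,|g_t(z)-W_t|^{-2}dt$. By It\^o's formula,
\[
d\omega=-2\big(\cot(\Theta-\omega)-\cot\Theta\big)dv,\qquad d\big(\Theta+\tfrac\rho2\omega\big)=(\kappa-4)\cot\Theta\,dv+\sqrt\kappa\,dB_v .
\]
We first give two estimates that hold locally uniformly in $(\kappa,\rho)$.

Suppose the process starts with $\Theta\le\varepsilon$. The quantity $\Theta+\rho\omega/2$ lies between $\min(1,n)\Theta$ and $\max(1,n)\Theta$. It is a supermartingale until $\Theta=\pi/2$. So $z$ ends to the right of $\eta$ with probability at least $1-C\varepsilon$.

Suppose instead that it starts with $\omega\in[\delta,\pi-\delta]$ and $r=\pi-\Theta\le\varepsilon$. As long as $\omega\ge\delta/2$ and $r\le\delta/2$,
\[
dr=\Big(\frac{\kappa-4-\rho}r+O(1)\Big)dv-\sqrt\kappa\,dB_v,\qquad d\omega=O(1/r)\,dv .
\]
Up to a bounded drift, $r/\sqrt\kappa$ is a Bessel process of dimension $3-2(\rho+4)/\kappa<2$. By scaling and Girsanov's theorem, with probability tending to $1$ as $\varepsilon\to0$ it hits $0$ while $r$ and $\int dv/r$ are still small. On this event $z$ is not to the right of $\eta$.

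Now let $(\kappa_i,\rho_i)\to(\kappa,\rho)$, with passage probabilities $u^{(i)}$ and $u$. The process $(W-V)/\sqrt\kappa$ is a Bessel process of dimension $1+2(\rho+2)/\kappa>1$, and $V=2(\sqrt\kappa B-(W-V))/(\rho+2)$. So the pairs $(W,V)$ can be coupled to converge locally uniformly. The probability that $(\omega,\Theta)$ visits a given open set is therefore lower semicontinuous in the parameters.

Apply this to $\{\Theta<\varepsilon\}$, use the first estimate, and let $\varepsilon\to0$. We get $\liminf u^{(i)}\ge u$. Next apply it to $\{\Theta>\pi-\varepsilon,\ \delta<\omega<\pi-\delta\}$, use the second estimate, and let $\varepsilon\to0$ and then $\delta\to0$. We get $\liminf(1-u^{(i)})\ge1-u$. \qed

\appendix
\section{Background on Selberg-type integrals}
The following evaluations hold wherever the integrals converge. See \cite[Chapter 4]{For10} and \cite[Section 2.3]{FR12}. Let $\varpi=\prod_{i<j}|t_i-t_j|^{2\tau}\prod_{i=1}^kt_i^{\gamma}|1-t_i|^{\gamma'}$. Selberg's integral is
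\begin{equation}\label{eq:selberg}
S_k(\gamma,\gamma')=\int_{[0,1]^k}\varpi\,dt=\prod_{j=0}^{k-1}\frac{\Gamma(\gamma+1+j\tau)\,\Gamma(\gamma'+1+j\tau)\,\Gamma(1+(j+1)\tau)}{\Gamma(\gamma+\gamma'+2+(k+j-1)\tau)\,\Gamma(1+\tau)} .
\end{equation}
The variant due to Dotsenko and Fateev \cite{DF85} is
\begin{equation}\label{eq:DF}
\binom kj\int_{[0,1]^{k-j}\times[1,\infty)^j}\varpi\,dt=S_k(\gamma,\gamma')\prod_{i=1}^j\frac{[k-i+1]}{[i]}\,\frac{\sin\pi(\gamma+1+(k-i)\tau)}{\sin\pi(\gamma+\gamma'+2+(2k-i-1)\tau)} .
\end{equation}
The Morris integral is
\begin{equation}\label{eq:morris}
\begin{aligned}
M_N(\gamma)&=\int_{[0,2\pi]^N}\prod_{i<j}|e^{\ii\varphi_i}-e^{\ii\varphi_j}|^{2\tau}\prod_i|1-e^{\ii\varphi_i}|^\gamma\,d\varphi\\
&=(2\pi)^N\prod_{j=0}^{N-1}\frac{\Gamma(1+\gamma+j\tau)\,\Gamma(1+(j+1)\tau)}{\Gamma(1+\gamma/2+j\tau)^2\,\Gamma(1+\tau)} .
\end{aligned}
\end{equation}

\end{document}
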